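\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\calf}{\mathcal F}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\An}{\mathrm{An}}

\title{Approximation of matchings and matroids\\ by max-plus circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(\max,+)$ circuits, the standard model of pure dynamic programming, that only have to approximate the optimum of a maximization problem.
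For maximum weight matching in $K_{n,n}$ we show that the best factor attainable with $S$ gates is of order $\sqrt{n/\log S}$, for all $S$ between a fixed polynomial and $2^n$.
In particular, the factor 2 of the greedy algorithm requires $2^{\Omega(n)}$ gates, which answers a question of Jukna and Seiwert.
We also determine the trade-off for $d$-dimensional matchings.
We then give an explicit linear matroid on $N$ elements on which the factor is $\Omega(N^{1/4}/\log S)$, although the greedy algorithm is exact.
Up to a logarithmic term, the bounds persist for circuits that overestimate the optimum.
The proofs regard a circuit as a recursive max-linear model and cut it along max-weighted paths.
\end{abstract}

\section{Introduction}\label{s1}

Dynamic programming is one of the basic tools of discrete optimization.
Many of its classical instances, such as sequence alignment or the travelling salesman recursion of Bellman \cite{Be} and Held and Karp \cite{HK}, are \emph{pure}: they use only addition and one of the operations $\max$ or $\min$, in an order that does not depend on the input weights.
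Such an algorithm is a circuit over a tropical semiring (see Jukna \cite{Ju15,Ju23}).

For exact computation the limits of these circuits are well documented.
Jerrum and Snir \cite{JS} proved exponential lower bounds for the assignment and travelling salesman problems.
Recently, Hertrich and Stargalla \cite{HS} obtained lower bounds for exact circuits that may also multiply by positive constants.
Much less is known when the circuit may lose a factor.

Let $\calf$ be a family of \emph{feasible} subsets of a finite set $E$, and define
\begin{equation}\label{opt}
F(x):=\max_{B\in\calf}\sum_{e\in B}x_e,\qquad x\in\R_+^E .
\end{equation}
A \emph{$(\max,+)$ circuit} is a directed acyclic graph (DAG) whose sources hold variables $x_e$ or real constants.
Every other node is a \emph{gate}, which has two incoming arcs and computes the maximum or the sum of their values.
The circuit \emph{approximates $F$ within factor $r$} if the function $f$ computed at its output node satisfies
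\begin{equation}\label{approx}
F(x)/r\le f(x)\le F(x),\qquad x\in\R_+^E .
\end{equation}

The first superpolynomial lower bounds under \eqref{approx} are due to Jukna and Seiwert \cite{JSe}.
They treat combinatorial designs, as well as matchings in $d$-partite hypergraphs for $d\ge6$ and factors up to $2^d/9$.
By counting they also find matroids that are hard for factors $1+o(1)$.
The two standard examples for the greedy algorithm were left open.
Can circuits of polynomial size approximate bipartite matching within the greedy factor 2?
Are there matroids on which they cannot reach some constant factor $1+\varepsilon$?

We settle the first question by determining the whole trade-off between size and accuracy.
For matchings in $K_{n,n}$ the best factor attainable with $S$ gates is
\begin{equation}\label{main1}
r=\Theta\big(\sqrt{n/\log S}\big),\qquad (8n)^{16}\le S\le 2^n,
\end{equation}
and the lower bound holds for all $S$.
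Hence every constant factor needs $2^{\Omega(n)}$ gates, and polynomial size gives no more than $\Theta(\sqrt{n/\log n})$.
To our knowledge, no superpolynomial bound was known for $r=2$.
For $d$-dimensional matchings with $d$ fixed we obtain $r=\Theta((n/\log S)^{1-1/d})$, where the earlier bound was the constant $2^d/9$.

Concerning the second question, mere existence can be deduced by counting from the matroids of Balcan and Harvey \cite{BH}, even with a factor close to $N^{1/3}$ for $N$ elements.
These matroids are hard because they have no short description.
Counting yields no explicit example, and it cannot work for linear matroids, of which there are only $2^{O(N^3)}$ (Nelson \cite{Ne}).
We show that for the matroid of a bivariate Reed--Muller code
\begin{equation}\label{main2}
r=\Omega\big(N^{1/4}/\log S\big),
\end{equation}
which for this matroid is sharp up to the logarithm.
Thus an explicit problem that the greedy algorithm solves exactly cannot be approximated within $N^{1/4-\varepsilon}$ by pure dynamic programming of polynomial size.

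Our proofs are phrased in terms of the path analysis of recursive max-linear models by Gissibl and Kl\"uppelberg \cite{GK}.
There the influence of one node on another is a single coefficient, the weight of a max-weighted path.
These coefficients are supermultiplicative, with equality precisely along max-weighted paths.
A circuit is such a model, with weights that depend on the input.
We use the equality for one input, a sparse random set, in order to cut the circuit into many segments.
We then use the inequality for a different input, a star or a line, to show that so many segments would make the circuit overshoot.
What makes this work is that a circuit has only $O(S^2)$ coefficients, too few to adapt to the random set.

The cutting step is a tropical version of the decomposition that Hyafil \cite{Hy} and Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR} use for depth reduction.
The rectangle method of \cite{JSe} makes one cut of this type, whereas we make many.
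Our upper bound combines colour coding (Alon, Yuster and Zwick \cite{AYZ}) with pairwise independent hashing (Carter and Wegman \cite{CW}).

The sections are arranged as follows.
Section~\ref{s2} writes a circuit as a recursive max-linear model.
Section~\ref{s3} splits it into segments along max-weighted paths, and Section~\ref{s4} turns this into a general lower bound.
Section~\ref{s5} deals with matchings and proves \eqref{main1}; Section~\ref{s6} deals with matroids and proves \eqref{main2}.
Two routine estimates for random sets are postponed to the appendix.

\smallskip
We fix some notation.
Logarithms are to base 2, $\R_+=[0,\infty)$ and $[n]=\{1,\dots,n\}$.
For a node $g$ of a DAG, $\pa(g)$ is the set of its parents, and $\An(g)$ consists of $g$ and its ancestors.
For a function $\varphi$ on $\R_+^E$, a set $U\subseteq E$ and $e\in E$ we abbreviate $\varphi(U)=\varphi(\1_U)$ and $\varphi(e)=\varphi(\1_{\{e\}})$.
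Inequalities between functions are meant on all of $\R_+^E$.
We always assume that $|E|\ge2$ and that $\calf$ contains all singletons.
We also take $\calf$ to be closed under subsets, which does not change $F$.
Finally, $S\ge2$ denotes an upper bound on the number of gates.

\section{Max-linearity of a max-plus circuit}\label{s2}

Dynamic programs are also used to compute upper bounds on an optimum.
We therefore work with a notion that is more general than \eqref{approx}.

\begin{definition}
A circuit has \emph{distortion $r$ at scale $\alpha>0$} if
\begin{equation}\label{dist}
\alpha F\le f\le \alpha rF .
\end{equation}
\end{definition}

The scale $\alpha=1/r$ gives \eqref{approx}, and $\alpha=1$ describes a relaxation.
We begin with a normalization, which is standard (cf.\ \cite{JSe}).

\begin{lemma}\label{normal}
If a circuit with at most $S$ gates satisfies \eqref{dist}, then so does a circuit with at most $S$ gates in which all constants are $0$ and every node has a path to the output.
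The latter has at most $2S+1$ nodes, and $|E|\le S+1$.
\end{lemma}

\begin{proof}
Replacing all constants by 0 turns $f(x)$ into $\lim_{\lambda\to\infty}f(\lambda x)/\lambda$.
This preserves \eqref{dist}, since $F$ is homogeneous.
Now delete the nodes without a path to the output.
If $S'\le S$ gates remain, the graph is connected and has $2S'$ arcs.
It has therefore at most $2S'+1$ nodes and at most $S'+1$ sources.
Every variable occurs at a source, because $f(e)\ge\alpha>0=f(\emptyset)$.
\end{proof}

From now on all circuits are of this form, and $f_g$ is the function computed at node $g$.
To an arc $h\to g$ we assign the weight $c_{hg}:=0$ if $g$ is a maximum gate.
If $g$ is a sum gate whose other arc comes from $h'$, we set $c_{hg}:=f_{h'}$.
For both kinds of gates,
\begin{equation}\label{rec}
f_g=\max_{h\in\pa(g)}\,(c_{hg}+f_h).
\end{equation}
For fixed $x$, the exponential of \eqref{rec} is a recursive max-linear system as in \cite{GK}, with noise terms only at the sources.
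We keep the additive notation.

\begin{definition}
The \emph{weight} of a path is the sum of the weights of its arcs.
For $h\in\An(g)$ the \emph{max-linear coefficient} $b_{hg}(x)$ is the largest weight at $x$ of a path from $h$ to $g$; in particular, $b_{gg}=0$.
A path that attains $b_{hg}(x)$ is \emph{max-weighted for $x$}.
\end{definition}

\begin{example}[Non-crossing matchings]\label{ex1}
Let $E=[n]^2$ and consider the alignment recursion
\[
G_{ij}=\max\{G_{i-1,j},\ G_{i,j-1},\ G_{i-1,j-1}+x_{ij}\},\qquad G_{i0}=G_{0j}=0 .
\]
With $3n^2$ gates it computes the largest weight of a matching without crossing edges.
The coefficient from $G_{ij}$ to $G_{i'j'}$ is the largest weight of such a matching inside the rectangle $(i,i']\times(j,j']$.
Of a random perfect matching this circuit finds only about $\sqrt n$ edges, those of a longest increasing subsequence (Hammersley \cite{Ha}).
\end{example}

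The next statement corresponds to Remark~3.4, Theorem~3.10 and Corollaries~3.12 and~3.13 of \cite{GK}.

\begin{proposition}\label{super}
For $l\in\An(g)$ and $h\in\An(l)$,
\begin{equation}\label{ineq}
f_g\ge b_{hg}+f_h\qquad\text{and}\qquad b_{hg}\ge b_{hl}+b_{lg}.
\end{equation}
Moreover, every subpath of a path that is max-weighted for $x$ is max-weighted for $x$.
\end{proposition}

\begin{proof}
The first inequality follows by applying \eqref{rec} along a path from $h$ to $g$.
The second follows by concatenating paths.
A subpath that is not max-weighted could be replaced by a heavier one, which would increase the weight of the whole path.
\end{proof}

\section{Max-weighted paths and segments}\label{s3}

We treat node functions and coefficients on an equal footing.

\begin{definition}
The \emph{segments} of a circuit are the functions $f_g$ and $b_{hg}$, where $g$ is a node and $h\in\An(g)$.
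\end{definition}

\begin{remark}\label{seg}
(i) By Lemma~\ref{normal} there are at most $(2S+1)(S+2)\le 9S^2$ segments.
They do not depend on any particular input.

(ii) Every segment $\sigma$ is a maximum of finitely many linear forms with non-negative integer coefficients, and $\sigma(e)$ is the largest coefficient of $x_e$ in these forms.
Hence, for $U\subseteq E$, the number $\sigma(U)$ is a non-negative integer and
\begin{equation}\label{sandwich}
\max_{e\in U}\sigma(e)\le\sigma(U)\le\sum_{e\in U}\sigma(e).
\end{equation}
\end{remark}

For the rest of this section we fix $I\subseteq E$ and call $\sigma(I)$ the \emph{value} of $\sigma$.
The following result splits a segment without loss at $\1_I$ and without gain at any other input.

\begin{theorem}\label{split}
Let $\sigma$ be a segment of value $v\ge2$.
Then there are segments $\sigma_1,\dots,\sigma_j$ with $j\le5$ such that
\[
\sum_{i=1}^j\sigma_i\le\sigma,\qquad \sum_{i=1}^j\sigma_i(I)=v,\qquad\text{and}\qquad \sigma_i(I)\le v/2\ \text{ for all } i .
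\]
\end{theorem}

\begin{proof}
First let $\sigma=f_g$.
Starting at $g$, we walk against the arcs.
From a maximum gate we move to a parent that attains the maximum at $\1_I$.
From a sum gate we move to a parent of value greater than $v/2$, if there is one.
All visited nodes have value greater than $v/2\ge1$, so none of them is a source.
The walk therefore stops at a sum gate $h$ whose parents $h_1,h_2$ have values at most $v/2$.

Each arc of the walk attains the maximum in \eqref{rec} at $\1_I$.
The walk thus has weight $v-f_h(I)$, and \eqref{ineq} yields $b_{hg}(I)=v-f_h(I)<v/2$.
Again by \eqref{ineq}, the three segments $b_{hg},f_{h_1},f_{h_2}$ have the required properties.

Now let $\sigma=b_{hg}$, and take a path from $h$ to $g$ that is max-weighted for $\1_I$.
Let $l'\to l$ be the first arc at which its accumulated weight exceeds $v/2$.
This arc has positive weight, so $c_{l'l}=f_z$ for some node $z$.
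By Proposition~\ref{super},
\[
b_{hl'}+f_z+b_{lg}\le b_{hg},
\]
with equality at $\1_I$, and the first and third terms have values at most $v/2$.
If also $f_z(I)\le v/2$, we are done.
Otherwise $2\le f_z(I)\le v$, and we replace $f_z$ by the three segments obtained in the first part.
\end{proof}

Fix an integer $k\ge1$.
For a segment $\sigma$ let $w(\sigma)$ be the $k$-th largest of the numbers $\sigma(e)$, $e\in I$, and let $w(\sigma)=0$ if $|I|<k$.
Define
\begin{equation}\label{W}
W:=\max\Big\{\sum_i w(\sigma_i):\ \sigma_1,\sigma_2,\dots\text{ is a finite list of segments with }\sum_i\sigma_i\le f\Big\}.
\end{equation}
The maximum exists, since these sums are integers not exceeding $f(E)$.
Repeated splitting bounds $f(I)$ in terms of $W$.

\begin{proposition}\label{count}
Let $\beta\ge1$ and assume that $f(e)\le\beta$ for all $e\in E$.
\begin{enumerate}
\item[(a)] If $\beta=1$, then $f(I)\le 11k\max\{1,W\}$.
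\item[(b)] In general, $f(I)\le k\beta+4kW\log(\beta|E|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $f(I)>8k$.
Start with the list consisting of $f$, and apply Theorem~\ref{split} to members of value greater than $8k$ until none is left.
Throughout, the sum of the list is at most $f$, with equality at $\1_I$.

Call a segment \emph{large} if its value exceeds $k$.
When a segment of value $v>8k$ is split, the largest part has value at most $v/2$, so the second largest has value at least $v/8>k$.
Every split therefore creates at least two large segments and at most three others.
If the final list has $\nu$ large members, there were fewer than $\nu$ splits, and
\[
f(I)\le 8k\nu+3k\nu .
\]
Each large member $\sigma$ satisfies $\sigma(e)\le f(e)\le 1$ for all $e$.
By \eqref{sandwich}, more than $k$ elements $e\in I$ have $\sigma(e)=1$.
Hence $w(\sigma)=1$ and $\nu\le W$.

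(b) Let $T_j(\sigma)$ be the sum of the $j$ largest numbers $\sigma(e)$, $e\in I$, or of all of them if $|I|<j$.
Put $\rho(\sigma):=\sigma(I)-T_k(\sigma)$.
By \eqref{sandwich} and integrality, $\rho(\sigma)\le0$ whenever $\sigma(I)\le1$.

Suppose that $\sigma$ is split into $\sigma_1,\dots,\sigma_j$.
The elements that realize $T_k(\sigma_1),\dots,T_k(\sigma_j)$ number at most $5k$ altogether, and $\sum_i\sigma_i(e)\le\sigma(e)$ for each $e$.
Thus
\[
\sum_iT_k(\sigma_i)\le T_{5k}(\sigma)\le T_k(\sigma)+4kw(\sigma),
\]
and consequently
\begin{equation}\label{tele}
\rho(\sigma)\le\sum_i\rho(\sigma_i)+4kw(\sigma).
\end{equation}

Let generation 0 consist of $f$.
Each further generation consists of the parts obtained by splitting all members of the previous one that have value at least 2.
The members of a generation sum to at most $f$, so their numbers $w(\sigma)$ sum to at most $W$.
Values are at least halved from one generation to the next, and $f(I)\le\beta|E|$.
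Hence splits occur in at most $\log(\beta|E|)$ generations.
Summing \eqref{tele} over all splits gives $\rho(f)\le4kW\log(\beta|E|)$.
Finally, $T_k(f)\le k\beta$.
\end{proof}

\section{A lower bound from random weights}\label{s4}

It remains to choose $I$ so that $W$ is small.
If $I$ is a sparse random set, a segment can contain $k$ of its elements only by depending on very many variables.
A suitable test input then activates many segments at once, which the upper bound in \eqref{dist} forbids.
We put
\begin{equation}\label{k}
k:=\lceil\log(72S^3)\rceil\le 11\log S .
\end{equation}

\begin{theorem}\label{general}
Let $0<p\le1$ and $t,m>0$.
Assume that the following conditions hold.
\begin{enumerate}
\item[(i)] If $I$ contains every element of $E$ independently with probability $p$, then $\PP(F(I)\ge t)\ge1/2$.
\item[(ii)] There is a random non-empty set $A\subseteq E$ such that
\[
\EE F(A)\le m\,\PP(A\cap U\ne\emptyset)\qquad\text{for all } U\subseteq E\text{ with }|U|\ge k/(8p).
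\]
\end{enumerate}
Then for every circuit with at most $S$ gates we have:
\begin{enumerate}
\item[(a)] If it approximates $F$ within factor $r$, then $t\le 11rk\max\{1,m\}$.
\item[(b)] If it has distortion $r$ at scale $\alpha$, then $\alpha r\ge1$ and $t\le rk\big(1+4m\log(\alpha r|E|)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta:=\alpha r$, so that $\beta=1$ in case (a).
Since $f(e)$ is a positive integer and $F(e)=1$, we have $1\le f(e)\le\beta$ for all $e$.

A \emph{level set} is a non-empty set of the form $\{e\in E:\sigma(e)\ge w\}$, where $\sigma$ is a segment and $w>0$.
By Remark~\ref{seg}(i) and Lemma~\ref{normal} there are at most $9S^2|E|\le18S^3$ level sets.
For a fixed set $U$ with $|U|<k/(8p)$,
\[
\PP(|U\cap I|\ge k)\le\binom{|U|}{k}p^k\le\Big(\frac{3|U|p}{k}\Big)^k\le2^{-k}.
\]
By \eqref{k}, the probability that this happens for some level set of size below $k/(8p)$ is at most $1/4$.
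In view of (i) we can therefore fix a set $I$ with $F(I)\ge t$ such that every level set with at least $k$ elements in $I$ has size at least $k/(8p)$.

Let $\sigma$ be a segment with $w(\sigma)>0$.
The level set $U=\{e:\sigma(e)\ge w(\sigma)\}$ has at least $k$ elements in $I$, so (ii) applies to it.
With \eqref{sandwich} we obtain
\[
\EE\,\sigma(A)\ge w(\sigma)\,\PP(A\cap U\ne\emptyset)\ge w(\sigma)\,\EE F(A)/m .
\]
The resulting inequality is trivial if $w(\sigma)=0$.
Summing over a list that attains the maximum in \eqref{W} gives
\[
W\,\EE F(A)/m\le\EE f(A)\le\beta\,\EE F(A).
\]
As $F(A)\ge1$, it follows that $W\le\beta m$.
Since $f(I)\ge\alpha t$, both assertions now follow from Proposition~\ref{count}.
\end{proof}

\begin{remark}
In case (a), the level sets $U_1,\dots,U_\nu$ of the large segments in the proof of Proposition~\ref{count} satisfy $\sum_i\max_{e\in U_i}x_e\le F(x)$.
They are therefore disjoint, and each of their transversals is feasible.
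So the circuit contains a partition matroid with many large classes.
Obstructions to partition matroids inside a given matroid have been studied in connection with the secretary problem; see Abdolazimi, Karlin, Klein and Oveis Gharan \cite{AKKO}.
\end{remark}

\section{The best approximation factor for matchings}\label{s5}

Let $n,d\ge2$ and $E=[n]^d$.
We view $E$ as the complete $d$-partite hypergraph with $n$ vertices on each side.
A \emph{matching} is a set of tuples any two of which differ in every coordinate.
The case $d=2$ is that of $K_{n,n}$.
We state the lower bound for a slightly larger class of problems.

\begin{theorem}\label{lower}
Assume that $\calf$ contains all matchings, and that in every feasible set each vertex lies in at most $\Delta$ tuples.
There is a constant $c=c(d,\Delta)>0$ such that for every circuit with at most $S$ gates:
\begin{enumerate}
\item[(a)] If it approximates $F$ within factor $r$, then $r\ge c\,(n/\log S)^{1-1/d}$.
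\item[(b)] If it has distortion $r$ at scale $\alpha$, then $r\log(\alpha rn^d)\ge c\,(n/\log S)^{1-1/d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both left-hand sides are at least 1.
By \eqref{k}, after decreasing $c$ we may assume that $n\ge256d$ and $k\le n$.
Lemma~\ref{aux}(a) gives condition (i) of Theorem~\ref{general} with
\[
p=\frac1{16dn^{d-1}},\qquad t=\frac n{64d}.
\]
Let $A$ be the set of all tuples through a vertex chosen uniformly from the $dn$ vertices.
Then $F(A)\le\Delta$.
If the tuples of $U$ cover $n_i$ vertices on side $i$, then $|U|\le n_1\cdots n_d$.
By the inequality of arithmetic and geometric means,
\[
\PP(A\cap U\ne\emptyset)=\frac{n_1+\dots+n_d}{dn}\ge\frac{|U|^{1/d}}{n}.
\]
Since $k/(8p)\ge kn^{d-1}$, condition (ii) holds with $m=\Delta(n/k)^{1/d}\ge1$.
In case (a) we obtain
\[
\frac n{64d}\le 11\Delta\,r\,k^{1-1/d}n^{1/d}.
\]
In case (b) the same holds with $5\log(\alpha rn^d)$ in place of 11.
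Now use \eqref{k}.
\end{proof}

\begin{example}[Continuation of Example~\ref{ex1}]
For the alignment recursion the argument is geometric.
A random set of density about $1/n$ has $k$ points in a rectangle only if the area is of order at least $kn$.
The perimeter is then of order at least $\sqrt{kn}$, and a path through the grid has room for only $O(\sqrt{n/k})$ such rectangles.
Theorem~\ref{lower} shows that no other circuit escapes this computation.
\end{example}

We now construct circuits that attain the bound.

\begin{theorem}\label{upper}
Let $\calf$ be the family of matchings, and let $\ell\le n$ be a power of two.
There is a circuit with at most $(8n)^{4d}\,2^{d\ell}$ gates that approximates $F$ within factor $d\,2^{d+1}(n/\ell)^{1-1/d}$.
\end{theorem}

\begin{proof}
Let $M$ be the least power of two with $M^d\ell\ge2dn$.
Then $M\le2(2dn/\ell)^{1/d}$ and $M\ell\le4n$.
Choose a power of two $q\in[4n,8n)$, and identify $[n]$ with a subset of $\Fq$.
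Let $\pi:\Fq\to[M]\times[\ell]$ be a map whose fibres have equal size, and let $H$ be the family of the $q^2$ maps $v\mapsto\pi(av+a')$ with $a,a'\in\Fq$.
A random member of $H$ takes independent uniform values at any two distinct vertices.

A vector $\eta\in H^d$, one map for each side, gives every vertex a \emph{block} in $[M]$ and a \emph{colour} in $[\ell]$.
A tuple is \emph{local} if all its vertices are in the same block.
Two local tuples \emph{clash} if they are in the same block and have the same colour in some coordinate.
Let $f_\eta(x)$ be the largest weight of a set of local tuples no two of which clash.
Such a set is a matching, so $f:=\max_\eta f_\eta$ satisfies $f\le F$.

We first compute $f$.
For $j\in[M]$ and $\chi\in[\ell]^d$ let $y_{j\chi}$ be the maximum of $x_e$ over the local tuples $e$ with block $j$ and colour vector $\chi$, or 0 if there is none.
For sets $C_1,\dots,C_d\subseteq[\ell]$ of equal size define $G_j(\emptyset,\dots,\emptyset)=0$ and
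\[
G_j(C_1,\dots,C_d)=\max_{\chi\in C_1\times\dots\times C_d}\big(y_{j\chi}+G_j(C_1\setminus\{\chi_1\},\dots,C_d\setminus\{\chi_d\})\big).
\]
Since $y_{j\chi}\ge0$, we have $f_\eta=\sum_jG_j([\ell],\dots,[\ell])$.
Each of the $q^{2d}$ vectors $\eta$ thus contributes at most
\[
n^d+2M\ell^d2^{d\ell}+M+1\le(8n)^{2d}2^{d\ell}
\]
gates, which gives the bound on the size.

It remains to bound $f$ from below.
Let $B$ be an optimal matching for $x$, and choose $\eta$ uniformly at random.
A tuple $e\in B$ is local with probability $M^{1-d}$.
Given the blocks and colours of its vertices, those of any other $e'\in B$ are independent and uniform, because $e$ and $e'$ differ in every coordinate.
So if $e$ is local, then $e'$ is local and clashes with $e$ with probability at most $dM^{-d}/\ell\le1/(2n)$.
Hence, with probability at least $M^{1-d}/2$, the tuple $e$ is local and clashes with no other member of $B$.
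The tuples with this property form an admissible set for $f_\eta$, and therefore
\[
f(x)\ge\EE f_\eta(x)\ge\frac{F(x)}{2M^{d-1}}.
\]
Finally, $2M^{d-1}\le d\,2^{d+1}(n/\ell)^{1-1/d}$.
\end{proof}

Together the two theorems determine the trade-off.

\begin{corollary}\label{tight}
Fix $d\ge2$ and let $(8n)^{8d}\le S\le2^n$.
The best factor within which a circuit with at most $S$ gates approximates maximum weight matching in $[n]^d$ is $\Theta\big((n/\log S)^{1-1/d}\big)$.
For $d=2$ and every $r\ge1$, factor $r$ requires $2^{\Omega(n/r^2)}$ gates.
\end{corollary}

\begin{proof}
The lower bounds are Theorem~\ref{lower}(a) with $\Delta=1$.
For the upper bound apply Theorem~\ref{upper}, with $\ell$ the largest power of two not exceeding $(\log S)/(2d)$.
\end{proof}

\begin{corollary}
Approximating the largest weight of a Hamiltonian cycle in $K_{2n}$ within factor $r$ requires $2^{\Omega(n/r^2)}$ gates.
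\end{corollary}

\begin{proof}
Set all weights outside a fixed $K_{n,n}$ to zero.
Every matching of $K_{n,n}$ extends to a Hamiltonian cycle, so Theorem~\ref{lower}(a) applies with $d=\Delta=2$.
\end{proof}

Thus the recursion of \cite{Be,HK} remains optimal up to a constant in the exponent when any constant factor may be lost.

\begin{remark}
(i) For relaxations, $F\le f\le rF$, Theorem~\ref{lower}(b) gives $r=\Omega\big((n/\log S)^{1-1/d}/\log n\big)$.
Indeed, either $r\ge n$ or $\log(rn^d)\le(d+1)\log n$.
Multiplying the output in Theorem~\ref{upper} by an integer, using repeated doubling, shows that this is sharp up to the factor $\log n$.

(ii) Part (b) also covers scalar gates as in \cite{HS}, provided their precision is bounded.
Allow gates that multiply by $a2^{-P}$ for an integer $1\le a\le4^P$, with at most $L$ such gates on any path, where $L,P\ge1$.
Let $\lambda(g)$ be the largest number of scalar gates on a path ending at $g$.
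By repeated doubling, all functions $2^{P\lambda(g)}f_g$ are computed by an ordinary circuit with $O(SLP)$ gates.
If the original circuit satisfies \eqref{approx}, the new one has distortion $r$ at a scale $\alpha$ with $\alpha r\le2^{LP}$.
Hence
\[
r\,(LP+\log n)=\Omega\big((n/\log(SLP))^{1-1/d}\big).
\]
We do not know whether the dependence on $LP$ can be removed.
\end{remark}

\section{An explicit matroid with large approximation factor}\label{s6}

In the previous section the test sets were stars.
For matroids we need sets of small rank that meet every large set, while a random set should have large rank.
Lines in a plane provide this, by the dimension count familiar from the polynomial method (see e.g.\ Sudan \cite{Su}).

\begin{definition}
Let $q$ be a prime power, $1\le D<q$ and $E=\Fq^2$.
To a point $(y,z)\in E$ assign the vector $(y^iz^j)_{i+j\le D}$ of length $R:=(D+1)(D+2)/2$.
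The \emph{Reed--Muller matroid} $\mathcal M(q,D)$ consists of the sets of points whose vectors are linearly independent over $\Fq$.
\end{definition}

For $\calf=\mathcal M(q,D)$ the number $F(U)$ is the rank of $U$.
It equals the dimension of the space of functions on $U$ given by polynomials of degree at most $D$.
The greedy algorithm computes $F(x)$ exactly and in polynomial time (Edmonds \cite{Ed}).

\begin{theorem}\label{matroid}
There is an absolute constant $c>0$ such that the following holds for $8\le D\le q/8$.
If a circuit with at most $S$ gates approximates the maximum weight of an independent set of $\mathcal M(q,D)$ within factor $r$, then
\[
r\ge c\,\min\Big\{\frac D{\log S},\ \frac qD\Big\}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{aux}(b) gives condition (i) of Theorem~\ref{general} with $p=D^2/(4q^2)$ and $t=D^2/16$.
Let $A$ be uniformly distributed on the $q^2+q$ affine lines.
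A polynomial of degree at most $D$ restricts to a univariate one on a line, so $F(A)\le D+1$.

A given point lies on $A$ with probability $1/q$, and two given points lie on $A$ with probability $1/(q^2+q)$.
For non-empty $U\subseteq E$, put $X=|A\cap U|$ and $\lambda=|U|/q$.
Then $\EE X=\lambda$ and $\EE X^2\le\lambda+\lambda^2$.
By the Cauchy--Schwarz inequality,
\[
\PP(A\cap U\ne\emptyset)\ge\frac{\lambda}{1+\lambda}=\frac1{1+q/|U|}.
\]
Condition (ii) therefore holds with $m=(D+1)(1+8pq/k)$.
Theorem~\ref{general}(a) yields
\begin{equation}\label{rm}
\frac{D^2}{16}\le11r\,(D+1)\Big(k+\frac{2D^2}q\Big),
\end{equation}
and the claim follows from \eqref{k}.
\end{proof}

\begin{corollary}
Let $q\ge64$, $N=q^2$ and $D=\lfloor\sqrt q\rfloor$.
On $\mathcal M(q,D)$ every circuit with at most $S$ gates has approximation factor $\Omega(N^{1/4}/\log S)$.
A circuit with $O(N^{5/4})$ gates attains the factor $O(N^{1/4})$.
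\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{matroid}, since $q/D\ge D$.
For the upper bound, note that any $D+1$ points are independent: for each of them, a product of $D$ affine functions vanishes at the others but not at this point.
Let $f(x)$ be the sum of the $D+1$ largest weights.
Independent sets have at most $R$ elements, so $2F/(D+2)\le f\le F$.
Number the points from 1 to $N$.
The recursion $G_{ij}=\max\{G_{i-1,j},\,G_{i-1,j-1}+x_i\}$ with $G_{i0}=G_{0j}=0$ computes $f=G_{N,D+1}$ with $O(ND)$ gates.
\end{proof}

\begin{remark}
(i) For $q=2^s$ we may regard the same vectors as vectors over $\mathbb F_2$.
Independent sets stay independent, and a line has rank at most $s(D+1)$.
Hence \eqref{rm} holds with an additional factor $s$ on the right.
This gives explicit \emph{binary} matroids with $r=\Omega\big(N^{1/4}/(\log S\log N)\big)$.

(ii) Using part (b) of Theorem~\ref{general} instead of part (a), we see that Theorem~\ref{matroid} holds for circuits of distortion $r$ at scale $\alpha$, with $r\log(\alpha rq^2)$ in place of $r$.
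\end{remark}

\appendix
\section{Auxiliary lemma}

\begin{lemma}\label{aux}
Let $I$ contain every element of $E$ independently with probability $p$.
Each of the following events has probability at least $1/2$.
\begin{enumerate}
\item[(a)] For $E=[n]^d$, $n\ge256d$ and $p=1/(16dn^{d-1})$: the set $I$ contains a matching of size at least $n/(64d)$.
\item[(b)] For $E=\Fq^2$, $8\le D\le q/8$ and $p=D^2/(4q^2)$: the set $I$ has rank at least $D^2/16$ in $\mathcal M(q,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\mu:=\EE|I|\ge16$.
Chebyshev's inequality gives $\PP(|I|<\mu/2)\le4/\mu\le1/4$.

(a) Here $\mu=n/(16d)$.
A tuple shares a vertex with at most $dn^{d-1}$ others.
The expected number of tuples of $I$ that share a vertex with another tuple of $I$ is therefore at most $\mu/16$.
With probability at least $3/4$ this number is at most $\mu/4$.
The remaining tuples form a matching, and with probability at least $1/2$ there are at least $\mu/4$ of them.

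(b) Here $\mu=D^2/4$.
Let $j=\lceil\mu/2\rceil\le R$, and condition on $|I|\ge j$.
Drawing $j$ points from $I$ without replacement gives a uniformly distributed sequence of $j$ distinct points of $E$.
The vectors of the first $i<j$ points span a proper subspace.
So some non-zero polynomial of degree at most $D$ vanishes at every point whose vector lies in this subspace.
It has at most $Dq$ zeros (Schwartz \cite{Sc}), among them the $i$ points already drawn.
The next point thus fails to increase the rank with probability at most
\[
\frac{Dq-i}{q^2-i}\le\frac Dq\le\frac18 .
\]
By Markov's inequality, with conditional probability at least $3/4$ there are at most $j/2$ failures.
Hence the rank of $I$ is at least $j/2\ge D^2/16$ with probability at least $9/16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKO} D. Abdolazimi, A. R. Karlin, N. Klein and S. Oveis Gharan. Matroid partition property and the secretary problem. In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2023.

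\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM} 42:844--856, 1995.

\bibitem{BH} M.-F. Balcan and N. J. A. Harvey. Submodular functions: learnability, structure, and optimization. \emph{SIAM J. Comput.} 47:703--754, 2018.

\bibitem{Be} R. Bellman. Dynamic programming treatment of the travelling salesman problem. \emph{J. ACM} 9:61--63, 1962.

\bibitem{CW} J. L. Carter and M. N. Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.} 18:143--154, 1979.

\bibitem{Ed} J. Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming} 1:127--136, 1971.

\bibitem{GK} N. Gissibl and C. Kl\"uppelberg. Max-linear models on directed acyclic graphs. \emph{Bernoulli} 24:2693--2720, 2018. arXiv:1512.07522.

\bibitem{Ha} J. M. Hammersley. A few seedlings of research. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~1, 345--394, 1972.

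\bibitem{HK} M. Held and R. M. Karp. A dynamic programming approach to sequencing problems. \emph{J. Soc. Indust. Appl. Math.} 10:196--210, 1962.

\bibitem{HS} C. Hertrich and M. Stargalla. Tropical circuits with scalar multiplication gates. arXiv:2607.11540, 2026.

\bibitem{Hy} L. Hyafil. On the parallel evaluation of multivariate polynomials. \emph{SIAM J. Comput.} 8:120--123, 1979.

\bibitem{JS} M. Jerrum and M. Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29:874--897, 1982.

\bibitem{Ju15} S. Jukna. Lower bounds for tropical circuits and dynamic programs. \emph{Theory Comput. Syst.} 57:160--194, 2015.

\bibitem{Ju23} S. Jukna. \emph{Tropical Circuit Complexity: Limits of Pure Dynamic Programming}. Springer, 2023.

\bibitem{JSe} S. Jukna and H. Seiwert. Approximation limitations of pure dynamic programming. \emph{SIAM J. Comput.} 49, 2020. arXiv:2012.12831.

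\bibitem{Ne} P. Nelson. Almost all matroids are nonrepresentable. \emph{Bull. Lond. Math. Soc.} 50:245--248, 2018.

\bibitem{Sc} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27:701--717, 1980.

\bibitem{Su} M. Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. \emph{J. Complexity} 13:180--193, 1997.

\bibitem{VSBR} L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.} 12:641--644, 1983.

\end{thebibliography}

\end{document}
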